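# The congruence lattices of slim planar semimodular lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the congruence lattices of slim planar semimodular lattices, which answers a problem of Grätzer. A finite distributive lattice is such a congruence lattice if and only if its poset of join-irreducible elements has two linear extensions and two parent maps satisfying three elementary conditions. We prove that recognizing these lattices is NP-complete, even from their operation tables. We also prove that they are not finitely axiomatizable among finite lattices, which answers a question of Czédli. Finally, we reduce the known bounds on the length and size of a representing lattice from $O(n^2)$ and $O(n^4)$ to the optimal orders $O(n)$ and $O(n^2)$.

## 1. Introduction

All posets and lattices are finite, "cover" means upper cover, and $\{i,j\}=\{1,2\}$ throughout. An *SPS lattice* is a planar semimodular lattice with no sublattice $M_3$. We write $J(L)$ for the poset of nonzero join-irreducible elements of $L$. A distributive lattice $D$, and also the poset $J(D)$, is *representable* if $D\cong\operatorname{Con}L$ for some SPS lattice $L$. Grätzer [11, Problem 1] asked for a characterization of the representable lattices; see the survey [13].

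### Previous results

The known structural results are necessary conditions.

* Grätzer [11, 12] proved that each element of a representable poset $P$ has at most two covers, and that $P$ has at least two maximal elements if $|P|\ge2$.
* Czédli [1] introduced lamps and found four more conditions. His Main Theorem gives the *forbidden marriage* and *two-pendant four-crown* properties.
* Czédli and Grätzer [5] added the *three-pendant three-crown* property. Czédli found another property in [2] and two infinite families of properties in [3].

Czédli [3, 4] also showed that representability is decidable. By [4], a representable poset with $n\geq2$ elements is represented by a slim rectangular lattice of length at most $2n^2$ and size at most $4n^4$. In [2] he proved that representable *posets* are not finitely axiomatizable among finite posets. The same question for representable *lattices* is left open in [2] and [4].

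### New results

For a poset $P$, let $M$ be its set of maximal elements and let $Q=P\setminus M$.

**Definition.** A *layout* of $P$ consists of two linear extensions $<_1,<_2$ of $P$ and two maps $f_1,f_2\colon Q\to P$ with the following properties.

* **(L1)** For $x\in Q$ and $y\in P$, we have $x<y$ if and only if $f_1(x)\le y$ or $f_2(x)\le y$.
* **(L2)** For $i=1,2$, if $x\in Q$ and $x<_iy<_if_i(x)$, then $y\in Q$ and $f_i(y)\le_if_i(x)$.
* **(L3)** For each $a\in M$, one of the sets $f_1^{-1}(a)$ and $f_2^{-1}(a)$ is empty, and $<_1$ and $<_2$ agree on the other.

The elements $f_1(x)$ and $f_2(x)$ may be comparable or equal.

**Theorem A.** *A finite distributive lattice $D$ is isomorphic to the congruence lattice of an SPS lattice if and only if $J(D)$ has a layout.*

The Main Theorem of [1] follows in a few lines; see Section 6.

**Theorem B.** *A representable poset with $n\ge3$ elements is represented by an SPS lattice of length at most $3n-6$ with at most $1+\binom{3n-5}{2}$ elements. This lattice can be chosen rectangular. Both orders of magnitude are optimal: the length is always at least $n$, and for infinitely many $n$ there is a representable $n$-element poset that requires at least $(1/4-o(1))n^2$ elements.*

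The next two theorems limit how far Theorem A can be simplified.

**Theorem C.** *It is NP-complete to decide whether a finite distributive lattice, given by its operation tables, is representable. Representability of posets is NP-complete both for posets of width at most $16$ and for posets with no four-element chain.*

**Theorem D.** *No first-order sentence defines the representable lattices among finite lattices.*

The proofs use no diagrams, but they owe their main intuition to [1]. The points and components below play the roles of Czédli's neon tubes and lamps, and $f_1,f_2$ record illumination from the two sides.

## 2. Congruences from point configurations

We use two known facts.

**Fact 1** ([6, Lemmas 2.2 and 2.3]). A lattice $L$ is an SPS lattice if and only if it is semimodular and $J(L)$ is a union of two chains.

**Fact 2** (Day; see [9, Theorem 2.35 and Lemma 2.36]). Let $K$ be a finite lattice, and let $p_*$ denote the lower cover of $p\in J(K)$. Say that $p$ *depends on* $q\in J(K)$ if $p\ne q$ and some $x\in K$ satisfies $p\le q\vee x$ and $p\not\le q_*\vee x$. The join-irreducible congruences of $K$ are the congruences $\operatorname{con}(p_*,p)$. Moreover, $\operatorname{con}(p_*,p)\le\operatorname{con}(q_*,q)$ if and only if $(p,q)$ lies in the reflexive transitive closure of dependence.

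A *configuration* is a finite set $T$ of *points* with two injective coordinate maps $\pi_1,\pi_2\colon T\to\mathbb R$. Let $K(T)$ be the lattice of all sets
$$\{t\in T:\pi_1(t)\ge\alpha_1,\ \pi_2(t)\ge\alpha_2\},\qquad \alpha_1,\alpha_2\in\mathbb R,$$
and let $L(T)$ be the lattice of their complements, both ordered by inclusion. These lattices are dual, so their congruence lattices are isomorphic.

The next lemma is a form of the description of SPS lattices by permutations in [7]. We include a proof.

**Lemma 2.1.** *Up to isomorphism, the SPS lattices are exactly the lattices $L(T)$. The length of $L(T)$ is $|T|$.*

*Proof.* The members of $L(T)$ are the unions of a $\pi_1$-initial segment and a $\pi_2$-initial segment. So joins are unions, and the join-irreducible elements lie in two chains. If $X\subsetneq Y$ in $L(T)$, then $Y$ contains an initial segment not contained in $X$. Adding the first missing point of this segment to $X$ gives a member of $L(T)$. Thus coverings are exactly one-point extensions, and $L(T)$ is semimodular of length $|T|$.

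Conversely, let $L$ be an SPS lattice, and let $C_1,C_2$ be maximal chains whose union contains $J(L)$. Let $c_i(x)$ be the largest element of $C_i$ below $x$, so that $x=c_1(x)\vee c_2(x)$. Let $T$ be the set of non-unit meet-irreducible elements. The map $\varphi(x)=\{m\in T:x\not\le m\}$ is an order embedding that turns joins into unions.

We claim that $|\varphi(y)\setminus\varphi(x)|=1$ whenever $x\prec y$. Suppose that this difference contains distinct $m,m'$. By semimodularity, $m\vee y$ is the unique cover of $m$, so $m<m'$ would give $y\le m'$. By symmetry, $m$ and $m'$ are incomparable. We may therefore assume that
$$c_1(m)>c_1(m')\ge c_1(x),\qquad c_2(m')>c_2(m)\ge c_2(x).$$
Choose $i$ with $c_i(y)>c_i(x)$, and let $c$ be the successor of $c_i(x)$ in $C_i$. Then $y=x\vee c$ lies below $m$ or $m'$, a contradiction.

Thus each step along $C_i$ adds one point to the value of $\varphi$. Let $\pi_i(m)$ be the number of the step that adds $m$. Then $\varphi(L)=L(T)$. ∎

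For $t\in T$, put
$$\begin{aligned}
U(t)&=\{s\in T:\pi_1(s)>\pi_1(t),\ \pi_2(s)>\pi_2(t)\},\\
W_i(t)&=\{s\in T:\pi_i(s)<\pi_i(t),\ \pi_j(s)>\pi_j(t)\},\\
e_i(t)&=\min\{\pi_i(s):s\in U(t)\},\qquad\text{where }\min\emptyset=\infty.
\end{aligned}$$
Note that $s\in W_i(t)$ if and only if $t\in W_j(s)$. If $W_i(t)\ne\emptyset$, let $g_i(t)$ be its point with the largest value of $\pi_i$. Call $t$ *inner* if both $g_1(t)$ and $g_2(t)$ are defined.

Let $\Gamma$ be the digraph on $T$ with arcs $t\to g_1(t)$ and $t\to g_2(t)$ for every inner point $t$. Let $P(T)$ be the poset of strongly connected components of $\Gamma$, where $x\le y$ means that $y$ is reachable from $x$.

**Lemma 2.2.** *For $s,t\in T$, the following are equivalent:*

* (a) *$s=g_i^k(t)$ for some $k\ge1$;*
* (b) *$\pi_i(s)<\pi_i(t)<e_i(s)$;*
* (c) *$s\in W_i(t)$ and $U(s)\subseteq U(t)$.*

*If they hold and $t$ is inner, then $t,g_i(t),\dots,g_i^k(t)$ is a path in $\Gamma$.*

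*Proof.* (a)⇒(c). The relation in (c) is transitive, so assume $s=g_i(t)$. A point $u\in U(s)$ has $\pi_j(u)>\pi_j(t)$ and $\pi_i(u)>\pi_i(s)$. By the choice of $s$, it is not in $W_i(t)$. Hence $u\in U(t)$.

(c)⇒(b). We have $\pi_i(s)<\pi_i(t)<e_i(t)\le e_i(s)$.

(b)⇒(a). Since $t\notin U(s)$, we have $s\in W_i(t)$. So $t'=g_i(t)$ exists and $\pi_i(s)\le\pi_i(t')<\pi_i(t)$. Either $t'=s$, or (b) holds for $s,t'$ and we continue by induction.

Finally, an intermediate point $u$ of the sequence has its successor in $W_i(u)$ and its predecessor in $W_j(u)$, so it is inner. ∎

**Proposition 2.3.** $J(\operatorname{Con}L(T))\cong P(T)$.

*Proof.* We apply Fact 2 to $K(T)$. The least member of $K(T)$ containing a set $Z$ is
$$\langle Z\rangle=\{t:\text{for each }i\text{ there is }u\in Z\text{ with }\pi_i(u)\le\pi_i(t)\}.$$
Every member of $K(T)$ is a union of sets $\langle t\rangle=\{t\}\cup U(t)$, and $U(t)$ is the largest member properly contained in $\langle t\rangle$. So the sets $\langle t\rangle$ are the join-irreducible elements, and $\langle t\rangle_*=U(t)$.

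We claim that $\langle t\rangle$ depends on $\langle s\rangle$ if and only if $t$ is inner and the conditions of Lemma 2.2 hold for some $i$.

Suppose that $s\neq t$ and that $X\in K(T)$ satisfies $t\in\langle X\cup\{s\}\rangle$ and $t\notin\langle X\cup U(s)\rangle$. For some $i$, all points $u\in X\cup U(s)$ have $\pi_i(u)>\pi_i(t)$. It follows that $\pi_i(s)<\pi_i(t)<e_i(s)$, and so $s\in W_i(t)$. As $\pi_j(s)>\pi_j(t)$, some $u\in X$ has $\pi_j(u)\le\pi_j(t)$. This $u$ lies in $W_j(t)$, so $t$ is inner.

Conversely, if $t$ is inner and (b) holds, then $X=\langle u\rangle$ witnesses the dependence for any $u\in W_j(t)$.

By the claim and Lemma 2.2, dependence and the arc relation of $\Gamma$ have the same reflexive transitive closure. ∎

## 3. Elementary properties of layouts

In a layout, $x<f_i(x)$ by (L1). So $f_i$ is the parent map of a forest $F_i$ on $P$ whose set of roots is $M$. Let $F_i[x]$ consist of $x$ and its descendants in this forest.

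Two elements *cross* if $<_1$ and $<_2$ order them oppositely. Crossing elements are incomparable in $P$. For incomparable elements $x,y$ of a poset, *adjoining $x*y$* means adding a new minimal element whose covers are exactly $x$ and $y$.

**Lemma 3.1.** *Every layout has the following properties.*

* (a) *The set $F_i[x]$ is an interval of $<_i$ with last element $x$. Hence, if $x<_iy$ and $x\notin F_i[y]$, then all of $F_i[x]$ precedes all of $F_i[y]$ in $<_i$.*
* (b) *Every cover of $z$ is $f_1(z)$ or $f_2(z)$. If $z$ has two distinct covers, then they cross, and $f_i(z)$ is the $<_i$-smaller one.*
* (c) *If $x,y\in Q$ cross, then the layout extends to the poset obtained by adjoining $z=x*y$. To extend it, let $f_i(z)$ be the $<_i$-smaller of $x,y$, and insert $z$ immediately before $f_i(z)$ in $<_i$. Every old element $r$ then satisfies*
$$r<_iz\iff r<_ix\ \text{ and }\ r<_iy.\tag{1}$$

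*Proof.* (a) If $u<_iy<_if_i(u)$, repeated use of (L2) shows that $y,f_i(y),f_i^2(y),\dots$ reaches $f_i(u)$. Now let $u\in F_i[x]$ and $u<_iy<_ix$. Then $y$ lies on the forest path from $u$ to $x$, or strictly between two consecutive vertices of that path. In both cases $y\in F_i[x]$. The second assertion holds because the two intervals are disjoint.

(b) The first assertion follows from (L1). Let $x=f_1(z)$ and $y=f_2(z)$ be distinct covers of $z$. If $y<_1x$, then $z<_1y<_1x$, so $y\le x$ by (a), which is impossible. Thus $x<_1y$, and symmetrically $y<_2x$.

(c) The new orders are linear extensions, and (L1) holds. Condition (L3) is unaffected because $x,y\in Q$. Nothing lies between $z$ and $f_i(z)$ in $<_i$. If $u<_iz<_if_i(u)$, then $f_i(z)\le_if_i(u)$, since $f_i(z)$ is the successor of $z$. So (L2) holds. Formula (1) is immediate. ∎

Part (b) is the counterpart of the Key Lemma of [5].

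## 4. Proof of Theorem A: necessity

By Section 2, it suffices to construct a layout of $P=P(T)$.

**The maximal elements.** A non-inner point is a sink of $\Gamma$. Starting at an inner point and iterating $g_1$, we reach a non-inner point. So $M$ consists of the non-inner points, regarded as singleton components.

Put $M_i=\{a\in M:W_i(a)=\emptyset\}$. If $a=g_i(t)$, then $t\in W_j(a)$. Therefore
$$g_i(t)\in M\ \Longrightarrow\ g_i(t)\in M_i\setminus M_j.\tag{2}$$

**The maps, and (L1).** By Lemma 2.2, an arc $t\to s$ gives $U(s)\subseteq U(t)$. So $U$ and $e_i$ are constant on each component $x$, and we write $U(x)$ and $e_i(x)$. Moreover, $x\le y$ implies $e_i(x)\le e_i(y)$.

Let $\mu_i(x)$ be the point of $x$ with the least value of $\pi_i$, and let $b_i(x)$ be this value. Then $b_i(x)<e_i(x)$.

Suppose that $t\in x$ and $t\ne\mu_i(x)$. Since $t\notin U(t)=U(\mu_i(x))$, we have $\mu_i(x)\in W_i(t)$. By Lemma 2.2, iterating $g_i$ gives a path in $\Gamma$ from $t$ to $\mu_i(x)$. This path stays in $x$, because both its ends are in $x$.

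Thus, for $x\in Q$, the only arcs that can leave $x$ are $\mu_i(x)\to g_i(\mu_i(x))$ for $i=1,2$. They do leave $x$, since $g_i$ decreases $\pi_i$. Define $f_i(x)$ to be the component of $g_i(\mu_i(x))$. Then (L1) holds.

Put $P_i=Q\cup M_i$. By (2), $f_i(Q)\subseteq P_i$. For $x,y\in P_i$, we claim that
$$y=f_i^k(x)\text{ for some }k\ge1\iff b_i(y)<b_i(x)<e_i(y).\tag{3}$$
By Lemma 2.2, the right side says that $\mu_i(y)$ is obtained from $\mu_i(x)$ by applying $g_i$ one or more times. If $x\in M_i$, both sides are false. If $x\in Q$, the $g_i$-orbit of $\mu_i(x)$ runs through the components $f_i(x),f_i^2(x),\dots$ and visits the point $\mu_i$ of each. By (2), it ends when it reaches $M$. This proves (3).

**The orders.** For $x,y\in P_i$, define $x<_iy$ to mean that
$$e_i(x)<e_i(y),\qquad\text{or}\qquad e_i(x)=e_i(y)\ \text{ and }\ b_i(x)>b_i(y).$$
Place the elements of $M\setminus M_i$ after $P_i$, in any order.

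This linear order extends $P$. Indeed, suppose that $x<y$ but $y<_ix$. Then $x\in Q$, and so $y\in P_i$. Since $e_i(x)\le e_i(y)$, we must have
$$b_i(x)<b_i(y)<e_i(y)=e_i(x).$$
Now (3) gives $y<x$, a contradiction.

**(L2).** Let $x<_iy<_iz$, where $z=f_i(x)$. All three elements lie in $P_i$, and $e_i(x)\le e_i(y)\le e_i(z)$. Suppose that $b_i(y)<b_i(z)$. Then (3), applied to $x$ and $z$, gives
$$b_i(y)<b_i(z)<b_i(x)<e_i(x)\le e_i(y).$$
By (3) again, $z<y$, contrary to $y<_iz$.

Hence $b_i(z)<b_i(y)<e_i(y)\le e_i(z)$. By (3), $z=f_i^k(y)$ for some $k\geq1$. Thus $y\in Q$ and $f_i(y)\le_iz$.

**(L3).** First observe that, for $x,y\in Q$,
$$y\cap U(x)\ne\emptyset\ \Longrightarrow\ x<_1y\ \text{ and }\ x<_2y.\tag{4}$$
Indeed, a point $t\in y\cap U(x)$ gives $e_k(x)\le\pi_k(t)<e_k(y)$ for $k=1,2$.

By (2), no maximal element is a value of both $f_1$ and $f_2$. Let $x\neq y$ and $f_i(x)=f_i(y)=a\in M$. Put $s=\mu_i(x)$ and $t=\mu_i(y)$, and assume that $\pi_i(s)<\pi_i(t)$. Since $g_i(s)=g_i(t)=a$, we have $\pi_i(a)<\pi_i(s)$, and hence $s\notin W_i(t)$. So $t\in U(s)$. By (4), the two orders agree on $\{x,y\}$. ∎

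## 5. Proof of Theorem A: sufficiency

Let a layout of $P$ be given. We construct a configuration $T$ with $P(T)\cong P$. Put
$$A_1=M\cap f_1(Q),\qquad A_2=M\setminus A_1.$$
By (L3), $M\cap f_i(Q)\subseteq A_i$ for $i=1,2$.

Let $T$ consist of the elements of $P$, together with a new symbol $[x,i]$ for each pair $(x,i)$ such that $x\in Q$ and $f_i(x)\in Q$. We call the elements of $T$ *letters*. An element $y\in P$ *owns* the letter $y$ and all letters $[x,i]$ with $f_i(x)=y$.

We define words $w_i(y)$ by recursion in the forest $F_i$. Suppose that $y\in Q$ has children $x_1<_i\dots<_ix_p$ in $F_i$ and children $z_1<_j\dots<_jz_q$ in $F_j$, where $p,q\geq0$. Set
$$w_i(y)=[x_1,i]\,w_i(x_1)\cdots[x_p,i]\,w_i(x_p)\ \ y\ \ [z_q,j]\cdots[z_1,j].$$
If $a\in A_i$ has children $x_1<_i\dots<_ix_p$ in $F_i$, set
$$w_i(a)=a\,w_i(x_1)\cdots w_i(x_p).$$
Form the word $w_i$ by concatenating the words $w_i(a)$ for $a\in A_i$ in the order $<_i$, and then appending the letters of $A_j$ in the order $<_j$.

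Each letter $t$ occurs exactly once in $w_i$. Let $\pi_i(t)$ be its position. Then $g_i(t)$ is the nearest letter to the left of $t$ in $w_i$ that has a larger value of $\pi_j$.

We need two observations.

**(i)** *The letters owned by $y\in Q$ occur in opposite orders in $w_1$ and $w_2$. The first letter of $w_i(y)$ is one of them.*

This is immediate from the definition.

**(ii)** *Let $u,y\in Q$ with $u<_jy$. Let $s$ be owned by $u$. Let $t$ be owned by $y$ and occur no later than the letter $y$ in $w_i$. Then $\pi_j(s)<\pi_j(t)$.*

If $u\in F_j[y]$, then $w_j(u)$ occurs inside $w_j(y)$, before the letter $y$. Otherwise $u$ and $y$ lie in the subtrees of two distinct siblings or two distinct roots of $F_j$, and Lemma 3.1(a) shows that $w_j(u)$ precedes $w_j(y)$. In both cases $\pi_j(s)<\pi_j(y)$. By (i), $\pi_j(y)\le\pi_j(t)$. This proves (ii).

Now let $t$ be owned by $y\in Q$. We compute $g_i(t)$.

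*Case 1: $t$ is not the first letter of $w_i(y)$.* Let $t'$ be the nearest earlier letter of $w_i$ owned by $y$. By (i), $\pi_j(t')>\pi_j(t)$. If there are letters between $t'$ and $t$, they form a word $w_i(x)$ with $f_i(x)=y$, and $t$ occurs no later than $y$. Their owners are strictly below $y$ in $P$, and hence in $<_j$. By (ii), their $\pi_j$-values are smaller than $\pi_j(t)$. So $g_i(t)=t'$.

*Case 2: $t$ is the first letter of $w_i(y)$, and $z=f_i(y)\in Q$.* The letter immediately before $t$ is $[y,i]$. It is owned by $z$ and precedes $z$ in $w_i$. Since $y<_jz$, observation (ii) gives $\pi_j(t)<\pi_j([y,i])$. So $g_i(t)=[y,i]$.

*Case 3: $t$ is the first letter of $w_i(y)$, and $a=f_i(y)\in A_i$.* A letter between $a$ and $t$ is owned by some $u\le x$, where $f_i(x)=a$ and $x<_iy$. By (L3), $u\le_jx<_jy$. By (ii), its $\pi_j$-value is smaller than $\pi_j(t)$. On the other hand, $\pi_j(a)>\pi_j(t)$, because $w_j$ ends with the letters of $A_i$. So $g_i(t)=a$.

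Thus all letters owned by elements of $Q$ are inner.

Next let $a\in A_i$. A letter preceding $a$ in $w_i$ is either owned by an element of $Q$ or is a $<_i$-smaller element of $A_i$. In both cases it also precedes $a$ in $w_j$. So $W_i(a)=\emptyset$, and $a$ is a sink of $\Gamma$.

By (i) and Case 1, the letters owned by $y\in Q$ form a strongly connected set. By Cases 2 and 3, the arcs leaving this set lead precisely to the sets owned by $f_1(y)$ and $f_2(y)$. Now (L1) gives $P(T)\cong P$. By Lemma 2.1 and Proposition 2.3, $P$ is representable. Since a finite distributive lattice $D$ is determined by $J(D)$, Theorem A follows. ∎

## 6. First consequences, and the proof of Theorem B

For a poset $P$, let $E$ be the set of elements that have exactly two covers, both maximal. Regard $E$ as the edge set of a multigraph $G(P)$ with vertex set $M$. Two distinct edges are *linked* if they have a common lower cover in $P$.

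A *two-layer drawing* of $G(P)$ is a partition $M=A_1\cup A_2$ such that every edge joins the two parts, together with a linear order on each part. Two edges *cross in the drawing* if they have no common end and their ends are ordered oppositely in the two parts.

**Proposition 6.1.** *If $P$ is representable, then $G(P)$ has a two-layer drawing in which any two linked edges cross. The converse holds if every element outside $M\cup E$ has exactly two covers, both in $E$.*

*Proof.* Take a layout, define $A_i$ as in Section 5, and order $A_i$ by $<_i$. An edge $x$ joins $f_1(x)\in A_1$ to $f_2(x)\in A_2$. Edges with a common end do not cross in the layout, by (L3). For edges $x,y$ with no common end, Lemma 3.1(a) gives
$$x<_iy\iff f_i(x)<_if_i(y).$$
So two edges cross in the layout if and only if they cross in the drawing. Linked edges cross by Lemma 3.1(b).

Conversely, take a drawing as stated, and fix an auxiliary linear order on $E$. Let $f_i(x)$ be the end of the edge $x$ in $A_i$. Define $<_i$ on $M\cup E$ as follows. Run through the vertices $a\in A_i$ in order. For each, list its incident edges and then $a$ itself. Sort these edges by their other ends, breaking ties by the auxiliary order. Finally, list $A_j$.

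Conditions (L1) and (L2) are clear. Two edges with a common end are compared in both orders by their other ends, or by the auxiliary order if they are parallel. So (L3) holds. Linked edges cross in this layout of $M\cup E$. The remaining elements can therefore be adjoined one at a time by Lemma 3.1(c). ∎

The main theorems of [1] and [5] now follow.

* *Forbidden marriage.* Distinct lower covers of a maximal element do not cross, by (L3) and Lemma 3.1(b). So they have no common lower cover.
* *Two-pendant four-crown.* This forbidden poset gives a $4$-cycle in $G(P)$ in which both pairs of opposite edges are linked. But if its vertices are $a<a'$ in $A_1$ and $b<b'$ in $A_2$, then the opposite edges $ab$ and $a'b'$ do not cross.
* *Three-pendant three-crown.* Suppose that any two of $a<_1b<_1c$ have a common lower cover. Then $c<_2b<_2a$. A common lower cover of $a$ and $c$ precedes $b$ in both orders, so it has no common lower cover with $b$.

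**Proof of Theorem B.** Use the configuration $T$ of Section 5. If $Q=\emptyset$, then $|T|=n\le3n-6$. Otherwise, take an element $x$ maximal in $Q$. Both $f_1(x)$ and $f_2(x)$ lie in $M$, and they are distinct by (L3). So $|Q|\le n-2$, and neither $[x,1]$ nor $[x,2]$ is a letter. Hence
$$|T|\le n+2(|Q|-1)\le3n-6.$$

For any configuration, each nonempty member of $K(T)$ is generated by its $\pi_1$-least and $\pi_2$-least points. So an SPS lattice of length $\ell$ has at most $1+\binom{\ell+1}{2}$ elements. This gives the size bound.

Every SPS lattice with at least three elements extends to a slim rectangular lattice of the same length with an isomorphic congruence lattice. This result of Grätzer and Knapp [14] is stated in this form in the proof of [4, Theorem 5.1]. So both bounds also hold for rectangular lattices.

The lower bound on the length is the inequality $|P(T)|\le|T|$.

For the lower bound on the size, let $P=M\cup E$ with $G(P)=K_{m,m}$. Then $n=m^2+2m$, and $P$ is representable by Proposition 6.1. Suppose that $P\cong P(T)$, and take the layout of Section 4. The associated drawing has $\binom m2^2$ crossing pairs of edges, and these pairs also cross in the layout.

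For each such pair $x,y$, choose points $s\in x$ and $t\in y$. By (4), $s\notin U(t)$ and $t\notin U(s)$. So $\{s,t\}$ consists of the $\pi_1$-least and the $\pi_2$-least point of $\langle\{s,t\}\rangle$. Different pairs therefore give different members of $K(T)$, and
$$|L(T)|\ge\binom m2^2=(1/4-o(1))n^2.\qquad∎$$

## 7. Encoding constraints in posets of bounded width

The lattice $\operatorname{Down}(P)$ of down-sets of $P$ can be exponentially larger than $P$. To prove Theorems C and D for lattices, we therefore need posets of bounded width.

A *tower* is built as follows. Start with two maximal elements and a common lower cover $c_0$, the *apex*. For $k=1,\dots,N$, add the $k$th *triple* $u_{k1},u_{k2},u_{k3}$, each member having the unique cover $c_{k-1}$. Then adjoin
$$u_{k1}*u_{k2},\qquad u_{k2}*u_{k3},\qquad c_k=(u_{k1}*u_{k2})*(u_{k2}*u_{k3}).$$
These six elements form the $k$th *storey*. Each storey lies entirely below the preceding one, so a tower is a union of three chains.

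**Lemma 7.1.** *Prescribe a linear order on each triple of a tower. Then the tower has a layout in which $<_1$ induces the prescribed orders and $<_2$ induces their reverses.*

*Proof.* If $a,b$ are the maximal elements, begin with $c_0<_1a<_1b$, $c_0<_2b<_2a$, $f_1(c_0)=a$ and $f_2(c_0)=b$.

At stage $k$, the element $c_{k-1}$ is first in both orders. Put the new triple before it, in the prescribed order for $<_1$ and the reverse order for $<_2$. Let both $f_1$ and $f_2$ map the triple to $c_{k-1}$. This is a layout in which the members of the triple cross pairwise.

Adjoin $p=u_{k1}*u_{k2}$ and $q=u_{k2}*u_{k3}$ by Lemma 3.1(c). In an order where $u_{k2}$ is not the first member of its triple, $p,q$ are ordered as $u_{k1},u_{k3}$ are. There is at most one order where $u_{k2}$ is first. In that order the element adjoined later comes later, so we get the same conclusion by choosing which of $p,q$ to adjoin first. Thus $p$ and $q$ cross, and we can adjoin $c_k$. ∎

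Take disjoint towers $X,Y$ with apexes $x_0,y_0$. An *assignment* chooses a linear order $\lhd$ on every triple of both towers.

A *constraint* is a quadruple $(u,w;u',w')$, where $u,w$ are distinct members of one triple of $X$ and $u',w'$ are distinct members of one triple of $Y$. An assignment *satisfies* it if
$$u\lhd w\iff u'\lhd w'.$$
A *list* is a sequence of constraints along which the indices of the triples strictly increase, both in $X$ and in $Y$. A *system* $\Sigma$ consists of the two towers and $h\ge1$ lists.

We build a poset $P_\Sigma$ from the disjoint union of $X$ and $Y$. For each list separately, adjoin a new element $v_0=x_0*y_0$. Then, for the $k$th constraint $(u,w;u',w')$ of the list, adjoin
$$p=u*v_{k-1},\quad \bar p=w*v_{k-1},\quad q=p*u',\quad \bar q=\bar p*w',\quad v_k=q*\bar q.\tag{5}$$
Each operation is applied to incomparable elements. Indeed, $X\cup Y$ remains an up-set. The elements of $X$ above $v_{k-1}$ are strictly above $u$ and $w$, and those of $Y$ above $v_{k-1}$ are strictly above $u'$ and $w'$. Finally, $q$ and $\bar q$ are both minimal when $v_k$ is adjoined.

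The elements added for one list form two chains: the barred elements and the others. So $P_\Sigma$ is a union of $6+2h$ chains.

**Proposition 7.2.** *The poset $P_\Sigma$ is representable if and only if some assignment satisfies all constraints of $\Sigma$.*

*Proof.* Let $X^\circ$ and $Y^\circ$ be the sets of non-maximal elements of the towers. An inequality between sets will mean that it holds for all their members. Consider a layout of any stage of the construction such that
$$X^\circ<_1Y^\circ,\qquad Y^\circ<_2X^\circ.\tag{6}$$
Every element $z\notin X\cup Y$ lies below both $x_0$ and $y_0$. Hence
$$z<_1Y^\circ,\qquad z<_2X^\circ.\tag{7}$$

Suppose that $q$ and $\bar q$ from (5) are present. By (7), $v_{k-1}<_2u$ and $p<_1u'$. Lemma 3.1(b) then gives $f_1(p)=u$, $f_1(q)=p$ and $f_2(q)=u'$. So $q\in F_1[u]\cap F_2[u']$, and likewise $\bar q\in F_1[w]\cap F_2[w']$. By Lemma 3.1(a),
$$q\text{ and }\bar q\text{ cross}\quad\text{if and only if}\quad\bigl(u<_1w\iff w'<_2u'\bigr).\tag{8}$$

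*Suppose that $P_\Sigma$ has a layout.* The two maximal elements of $X$ are $f_1(x_0)$ and $f_2(x_0)$. By (L3), the $F_i$-root of every element of $X^\circ$ is $f_i(x_0)$. The analogous statement holds for $Y$. So $X^\circ$ and $Y^\circ$ lie in disjoint intervals of each order.

The elements $x_0,y_0$ cross, because they cover $v_0$. After interchanging the indices $1$ and $2$ if necessary, we have (6). Let $\lhd$ be $<_1$ on the triples of $X$ and the reverse of $<_2$ on the triples of $Y$. In (5), the elements $q,\bar q$ cross because they cover $v_k$. By (8), every constraint is satisfied.

*Suppose that a satisfying assignment is given.* Lay out both towers by Lemma 7.1. Concatenate the layouts, with $X$ first in $<_1$ and $Y$ first in $<_2$. This is a layout of $X\cup Y$ satisfying (6). We extend it by Lemma 3.1(c), so we must check that each operation $*$ is applied to crossing elements.

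This is clear for $x_0*y_0$. Consider (5). The element $v_{k-1}$ was built by $*$ from $x_0$, $y_0$ and the entries of earlier constraints in its list. Each of these is either strictly above $u,w$ or belongs to $Y^\circ$. Repeated use of (1) gives $u,w<_1v_{k-1}$. Symmetrically, $u',w'<_2v_{k-1}$.

By (7), $v_{k-1}$ therefore crosses both $u$ and $w$, and we may adjoin $p$ and $\bar p$. By (1) and (6), we have $u'<_2p$ and $w'<_2\bar p$. By (7), these two pairs cross, so we may adjoin $q$ and $\bar q$. Since the constraint is satisfied, (8) shows that $q$ and $\bar q$ cross. So we may adjoin $v_k$.

Theorem A completes the proof. ∎

Under an assignment, the *bit* of a triple $u_{k1},u_{k2},u_{k3}$ is the truth value of $u_{k1}\lhd u_{k2}$. One constraint can require a bit of $X$ and a bit of $Y$ to be equal. By interchanging $u'$ and $w'$, it can instead require them to differ.

## 8. Complexity and axiomatizability

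**Proof of Theorem C.** A layout can be guessed and checked in polynomial time, and $J(D)$ can be computed in polynomial time from the tables of $D$. So all three problems are in NP.

*Posets of bounded width.* We reduce from Set Splitting with sets of size at most three, which is NP-complete (Lovász; see [10, Problem SP4]). An instance consists of sequences
$$(\alpha_{k1},\alpha_{k2},\alpha_{k3})\in\{1,\dots,r\}^3,\qquad k=1,\dots,m.$$
The question is whether $\{1,\dots,r\}$ has a two-colouring under which none of these sequences is monochromatic.

Take towers whose triples $X(k,\alpha)$ and $Y(k,\alpha)$ are indexed lexicographically by $1\le k\le m$ and $0\le\alpha\le r$. Use five lists.

* List 1 equates the bits of $X(k,\alpha)$ and $Y(k,\alpha)$, for all $k$ and all $\alpha\ge1$.
* List 2 equates the bits of $X(k+1,\alpha)$ and $Y(k,\alpha)$, for $k<m$ and $\alpha\ge1$.
* For $s=1,2,3$, list $2+s$ has one constraint for each $k$. It says that the bit of $X(k,\alpha_{ks})$ is true if and only if member number $s$ of $Y(k,0)$ precedes member number $s+1$ in $\lhd$. Member numbers are taken modulo $3$.

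In each list the indices strictly increase in both towers. (Routing through a bounded number of monotone lists is an idea familiar from queue layouts of graph subdivisions [8].)

The first two lists say that, for $\alpha\geq1$, the bits of $X(k,\alpha)$ and $Y(k,\alpha)$ have a common value independent of $k$. Regard this value as the colour of $\alpha$. For three elements $a,b,c$, prescribed truth values of
$$a\lhd b,\qquad b\lhd c,\qquad c\lhd a$$
come from a linear order if and only if they are not all equal. So the system $\Sigma$ is satisfiable if and only if the required colouring exists. The poset $P_\Sigma$ is computable in polynomial time and is a union of $16$ chains. Proposition 7.2 gives NP-hardness for width at most $16$.

*Lattices.* A down-set of $P_\Sigma$ is determined by how many elements it takes from each of the $16$ chains. So $\operatorname{Down}(P_\Sigma)$ has at most $(|P_\Sigma|+1)^{16}$ elements, and its tables can be computed in polynomial time. This gives NP-hardness for lattices.

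*Posets with no four-element chain.* We reduce from Betweenness, which is NP-complete [16]. An instance consists of a set $V$ and a nonempty collection of sequences $\tau=(u,v,w)$ of three distinct elements of $V$. The question is whether some linear order on $V$ puts $v$ between $u$ and $w$ for every $\tau$.

Take the complete bipartite graph with one part $V$ and the other part consisting of two new vertices $b_\tau,b'_\tau$ for each $\tau$. Form the poset $M\cup E$ of its vertices and edges. For each $\tau=(u,v,w)$, adjoin
$$(ub_\tau)*(vb'_\tau)\qquad\text{and}\qquad(vb_\tau)*(wb'_\tau).$$
The graph is connected, so the layers of any drawing are its two parts. Both linked pairs belonging to $\tau$ cross if and only if the statements $u<v$, $b'_\tau<b_\tau$ and $v<w$ have the same truth value. The pairs $\{b_\tau,b'_\tau\}$ can be ordered independently. By Proposition 6.1, the poset is representable if and only if the Betweenness instance is solvable. ∎

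The Main Theorem of [1] forbids certain cover-preserving subposets with prescribed maximal elements. Conditions of this kind are unlikely ever to suffice.

**Corollary 8.1.** *Unless $\mathrm{NP}=\mathrm{coNP}$, there is no polynomial-time recognizable family $\mathcal F$ of posets with marked elements such that a poset $P$ is representable exactly when no member of $\mathcal F$ has a cover-preserving embedding into $P$ sending marked elements to maximal elements. This remains true if a polynomial-time testable condition on $P$ is added.*

*Proof.* Otherwise a member of $\mathcal F$ with its embedding, or the failure of the added condition, would certify non-representability. An NP-complete problem would then lie in coNP. ∎

**Proof of Theorem D.** For $n\ge2$, take towers with $n$ triples each. Denote their bits by $\xi_1,\dots,\xi_n$ and $\eta_1,\dots,\eta_n$. Let $\Sigma_n$ have the three lists
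$$\xi_k=\eta_k\quad(1\le k\le n);\qquad \xi_{k+1}\ne\eta_k\quad(1\le k<n);\qquad \xi_1\ne\eta_n.$$
This system is satisfiable if and only if $n$ is even. Put $R_n=P_{\Sigma_n}$ and $D_n=\operatorname{Down}(R_n)$. By Proposition 7.2, $D_n$ is representable if and only if $n$ is even.

It remains to show that the truth value in $D_n$ of any first-order sentence $\varphi$ is eventually constant. We translate $\varphi$ first to $R_n$ and then to an $n$-element chain.

*From $D_n$ to $R_n$.* We may assume that $\varphi$ uses only the order relation. Since $R_n$ is a union of $12$ chains, every down-set is generated by at most $12$ elements. Replace each existential quantifier over $D_n$ by a disjunction, over $d=0,\dots,12$, of blocks of $d$ existential quantifiers over $R_n$. Treat universal quantifiers dually. Inclusion between down-sets says that each generator of the first lies below some generator of the second. We obtain a sentence $\varphi'$, independent of $n$, such that
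$$D_n\models\varphi\iff R_n\models\varphi'.$$

*From $R_n$ to a chain.* Give index $k$ to the elements of the $k$th storeys, and to the elements (5) for the $k$th constraint of each list. Give index $1$ to the maximal elements, the apexes and the three elements $v_0$. An element is determined by its index and its *sort*, which records its tower or list and its role there. The set of sorts is finite and independent of $n$. The indices occurring with a given sort form one of the sets $\{1\}$, $\{1,\dots,n-1\}$ and $\{1,\dots,n\}$.

The order of $R_n$ is described by the following rules.

* Within one tower or one list, an element with a larger index lies below an element with a smaller index. For equal indices, the sorts determine the order.
* Elements of different towers are incomparable, as are elements of different lists. No tower element is below a list element.
* A list element $z$ is below a tower element $r$ if and only if one of the tower elements from which $z$ was built is at most $r$. These elements are the apexes, the entries of earlier constraints in its list, and those entries of its own constraint specified by its sort.

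An entry of the $k$th constraint has index $k$, $k+1$, $1$ or $n$, depending only on the list and the tower. So, for each pair of sorts, the order relation is defined by a first-order formula in the two indices over $(\{1,\dots,n\},<)$, and this formula is independent of $n$.

Replace each quantifier of $\varphi'$ by a finite choice of sort and a quantifier over the indices of that sort. This gives a sentence $\varphi''$, independent of $n$, such that
$$D_n\models\varphi\iff(\{1,\dots,n\},<)\models\varphi''.$$

Any two finite linear orders with more than $2^\rho$ elements satisfy the same sentences of quantifier rank at most $\rho$ [15, Theorem 3.6]. So the truth value of $\varphi$ in $D_n$ is eventually constant, and $\varphi$ does not define representability. ∎

## References

1. G. Czédli, *Lamps in slim rectangular planar semimodular lattices*, Acta Sci. Math. (Szeged) 87 (2021); arXiv:2101.02929.
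2. G. Czédli, *Cyclic congruences of slim semimodular lattices and non-finite axiomatizability of some finite structures*, arXiv:2102.00526.
3. G. Czédli, *Notes on congruence lattices and lamps of slim semimodular lattices*, arXiv:2206.14769. See also his *Infinitely many new properties of the congruence lattices of slim semimodular lattices*, Acta Sci. Math. (Szeged) 89 (2023).
4. G. Czédli, *Reducing the lengths of slim planar semimodular lattices without changing their congruence lattices*, Math. Bohem. 149 (2024), 503–532; arXiv:2301.00401.
5. G. Czédli and G. Grätzer, *A new property of congruence lattices of slim, planar, semimodular lattices*, arXiv:2103.04458.
6. G. Czédli and E. T. Schmidt, *The Jordan–Hölder theorem with uniqueness for groups and semimodular lattices*, Algebra Universalis 66 (2011), 69–79.
7. G. Czédli and E. T. Schmidt, *Composition series in groups and the structure of slim semimodular lattices*, arXiv:1208.4749.
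8. V. Dujmović and D. R. Wood, *Stacks, queues and tracks: layouts of graph subdivisions*, Discrete Math. Theor. Comput. Sci. 7 (2005).
9. R. Freese, J. Ježek and J. B. Nation, *Free Lattices*, Math. Surveys Monogr. 42, Amer. Math. Soc., 1995.
10. M. R. Garey and D. S. Johnson, *Computers and Intractability*, Freeman, 1979.
11. G. Grätzer, *Congruences of fork extensions of slim, planar, semimodular lattices*, Algebra Universalis 76 (2016), 139–154.
12. G. Grätzer, *Notes on planar semimodular lattices. VIII. Congruence lattices of SPS lattices*, Algebra Universalis 81 (2020), Paper 15.
13. G. Grätzer, *An open problem on congruences of finite lattices*, arXiv:2303.00699.
14. G. Grätzer and E. Knapp, *Notes on planar semimodular lattices. III*, Acta Sci. Math. (Szeged) 75 (2009), 29–48.
15. L. Libkin, *Elements of Finite Model Theory*, Springer, 2004.
16. J. Opatrny, *Total ordering problem*, SIAM J. Comput. 8 (1979), 111–114.
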